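# Number and Range of Percolating AB Clusters in Mixed Crystals

Claude

*Autonomous unpublished manuscript*

ABSTRACT

We prove that a crystal can have at most *two* infinite AB clusters, and that it can have two only if it is bipartite. This holds for any number of species, for any connected bonding rule, and in the presence of short-range order. For the random alloy on the diamond structure we show that the two clusters occupy a single interval of concentrations, provided the site percolation threshold is below 0.477 (its numerical value is 0.430). For highly coordinated bipartite crystals and for close-packed crystals we obtain a single interval without numerical input.

PACS: 64.60.ah; 61.43.Dq; 61.66.Dk

___________________________________________________________________

Extended networks of bonds of one kind are often used to interpret the structure and the phonon spectra of mixed semiconductors. In Si-Ge such a network may consist of unlike bonds, and it is then called an AB cluster. Garg and Rustagi [1] simulated the random alloy on the diamond structure and found two percolating AB clusters above a concentration $x_c=0.25637$. They traced the number two to the inversion symmetry of the structure, and took the clusters to persist up to $1-x_c$. This raises two questions. How many infinite clusters can an alloy have in general, and what decides the number? Is the percolation range really one interval? The second question is not trivial, since replacing A by B destroys some AB bonds while creating others. We answer the first question for all crystals, and the second for diamond and for two wide classes of other structures.

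The AB problem goes back to Halley [2]. Appel and Wierman proved that it has no infinite cluster on the square and honeycomb lattices, but does have one on the triangular lattice near $x=1/2$ [3]. On a bipartite lattice it reduces to site percolation with different densities on the two sub-lattices [4], a model which has also been studied numerically [5]. In that case the uniqueness theorem of Burton and Keane [6] gives at most two infinite clusters. That theorem does not apply directly to other crystals or other bonding rules, where the bonds in a region cannot all be switched on at will. A single interval is known for close-packed *planar* lattices [7], while Łuczak and Wierman constructed graphs with several AB transitions [8]. We know of no earlier proof of the general count given below, or of the single interval for diamond or for three-dimensional close packings.

We first count the infinite clusters. By a *crystal* we mean a connected graph $G$ of finite degree on which a translation group $\mathbb Z^d$, $d\ge2$, acts freely with a finite number $n$ of sites per cell, and which stays connected when any one site is deleted. Since $d\geq 2$, deleting a finite set of sites leaves exactly one infinite component. If $G$ is bipartite we call its sub-lattices white and black, and double the cell if necessary so that translations preserve them.

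An *alloy* is a random assignment of finitely many species to the sites. We assume that its law is invariant and ergodic under translations. We also assume *finite energy*: given the species outside a finite set, every arrangement inside has positive conditional probability. This covers the random alloy, and also the ergodic Gibbs states of finite-range interactions at positive temperature.

A *bonding rule* is a connected graph $H$ on the species, with at least one edge and with loops allowed. A bond is *active* if the species at its ends are adjacent in $H$, and clusters are formed by the active bonds. For AB percolation $H$ is the single edge A–B.

Suppose that $G$ and $H$ are both bipartite, the species falling into classes 1 and 2. A site is then of *type* $+$ if it is white and of class 1, or black and of class 2. Otherwise it is of type $-$. Active bonds join sites of equal type, so each cluster has a type.

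**Theorem 1.** *For every crystal, alloy and bonding rule, the number $N$ of infinite clusters is almost surely constant and is at most two. More precisely:*

*(a) If $G$ or $H$ is not bipartite, then $N\le1$.*

*(b) If both are bipartite, there is at most one infinite cluster of each type. If in addition a symmetry of the crystal exchanges the sub-lattices and preserves the law of the alloy, then $N$ is $0$ or $2$.*

The proof rests on the following lemma. A *ray* is a one-way infinite self-avoiding path, and a *tail* is what remains of it after a finite initial part is dropped.

**Lemma.** *Let $R_1,\dots,R_m$, with $m=2$ or $3$, be disjoint active rays, of equal type if $G$ and $H$ are both bipartite. By changing the species at finitely many sites, one can place a tail of every $R_j$ in one cluster.*

*Proof.* Choose $L$ so that any two species are joined by a walk in $H$ of every length at least $L$, subject only to the obvious parity condition when $H$ is bipartite. We build a tree with $m$ long legs which end on the rays.

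*Step 1.* Let $\tau,\tau'$ be independent translations. Among all paths from some site $v$ to some site $v+j\tau$ with $j\ne0$, take a shortest one, and put $\sigma=j\tau$. No two of its sites, other than its two ends, differ by a multiple of $\tau$. Its translates by multiples of $\sigma$ therefore form a doubly infinite self-avoiding path $Q$.

If $G$ is not bipartite, take an odd cycle and translate it along $\tau'$ until it misses $Q$. No single site disconnects $G$, so Menger's theorem [9] gives two disjoint paths from the cycle to $Q$. We call the cycle together with these paths a *switch*. One can leave $Q$ by one path, go round the cycle in either sense, and return by the other path. The two routes have lengths of opposite parity.

Let $W$ consist of $Q$ and all translates of the switch by multiples of $\sigma$, with $W=Q$ if $G$ is bipartite. This set has finitely many sites modulo $\sigma$. Hence the copies $W+il\tau'$, $i=1,\dots,m$, are disjoint for large $l$.

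*Step 2.* Take a finite tree $X$ meeting all $m$ copies of $Q$. Let $Q_i$ be the ray which follows the $i$-th copy onward from its last site $x_i$ in $X$. If $G$ is not bipartite, select on each $Q_i$ a switch which avoids $X$ and is attached after the first $L$ steps.

Let $F$ consist of $X$, the selected switches, and an initial segment of each $Q_i$ which has at least $L$ steps and extends beyond its switch. Let $q_i$ be the next site of $Q_i$. From $q_i$ onward, $Q_i$ avoids $F$.

*Step 3.* We link the sites $q_i$ to the given rays by a standard argument from the theory of infinite graphs. Shorten the $R_j$ so that they avoid $F$. Every finite deletion leaves only one infinite component. For each pair $(i,j)$ we can therefore choose, one after another, $m$ disjoint paths outside $F$ from $Q_i$ to $R_j$.

Choose $r_j$ on $R_j$ so far out that the part of $R_j$ after $r_j$ avoids all these paths, and also the portions of the $Q_i$ leading from $q_i$ to them. Delete these final parts and $F$. In the remaining graph, a set of fewer than $m$ sites misses some $Q_i$, some $R_j$, and one of the $m$ paths between them. It therefore cannot separate $\{q_i\}$ from $\{r_j\}$. By Menger's theorem there are $m$ disjoint paths, which after relabelling run from $q_i$ to $r_i$.

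*Step 4.* We now have disjoint legs from $x_i$ to $r_i$, each of length at least $L$. If $G$ is not bipartite, the switches let us prescribe the parity of each leg.

Fill $X$ alternately with two species adjacent in $H$. If $G$ and $H$ are both bipartite, do this so that $X$ has the type of the rays. Then fill each leg according to a walk in $H$ from the species at $x_i$ to the species at $r_i$. Such a walk exists in every case:

- If $H$ is not bipartite, there is no parity condition.
- If $G$ is not bipartite, the switch supplies the parity.
- If both are bipartite, the parity is correct because $x_i$ and $r_i$ have the same type.

The tails from the sites $r_i$ onward are unchanged, and they now lie in one cluster. ∎

*Proof of Theorem 1.* Call two active rays equivalent if no finite set of sites separates their tails in the graph of active bonds. The equivalence classes are the *ends*. Every infinite cluster has an end, and inequivalent rays have disjoint tails. A change at finitely many sites affects neither the set of ends nor their types.

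We use two standard facts.

First, for a translation-invariant random set of bonds, almost surely no cluster has three or more ends. This is the counting argument of [6]. Otherwise a box of side $\ell$ would contain, on average, order $\ell^d$ disjoint connected sets each splitting a cluster into at least three infinite pieces. Their number is bounded by the $O(\ell^{d-1})$ boundary sites.

Second, suppose that each configuration in an event of positive probability can be moved into an event $\mathcal B$ by a finite change. Then $\mathcal B$ has positive probability, by finite energy and because there are only countably many finite changes.

In case (b), restrict attention to one type. If three ends existed with positive probability, the Lemma would produce a cluster with three ends with positive probability. So there are at most two ends.

The number of infinite clusters under consideration is almost surely constant, by ergodicity. If it were two, each cluster would have one end, and the Lemma would join them. There would then be exactly one infinite cluster with positive probability, a contradiction.

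Finally, a symmetry which exchanges the sub-lattices also exchanges the two types. ∎

Thus it is bipartiteness that permits a second cluster. Inversion symmetry ensures that the two appear together. The exclusion of disconnecting sites is needed in (a), since hanging a triangle from every site of a bipartite crystal would not change $N$.

To locate the percolation range we turn to the random AB alloy, in which each site is independently B with probability $x$. On a bipartite crystal, consider site percolation with white sites open with probability $p$ and black sites open with probability $q$. We say that $(p,q)$ *percolates* if there is an infinite open cluster. The two types of AB cluster are the open clusters at $(x,1-x)$ and at $(1-x,x)$.

We therefore need to know how much black density can be given up in return for white density. The next theorem answers this by comparing pivotal sites on the two sub-lattices. The idea comes from the comparison of site and bond percolation by Chayes and Schonmann [10], which builds on Grimmett and Stacey [11].

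**Theorem 2.** *Let $G$ be a bipartite crystal with coordination numbers at most $2k$, where $k\geq1$, and put $\phi(p)=1-(1-p)^k$. If $(p,q)$ percolates, then so does $(p',q')$ whenever*

$$p'\ge p\qquad\text{and}\qquad q'\phi(p')\ge q\,\phi(p). \tag{1}$$

*The same holds with the roles of white and black exchanged.*

*Proof.* Take the ball of radius $2\ell$ in the graph distance about a white site $o$. Add two permanently open terminals, $s$ joined to $o$ and $t$ joined to the sites at distance $2\ell$. Let $P(p,q)$ be the probability of an open path from $s$ to $t$, and assume for now that $0<p,q<1$.

When such a path exists, call a site of the ball *cutting* if it lies on all such paths. Let $n_w$ and $n_b$ be the numbers of white and black cutting sites. Russo's formula [12] gives

$$p\,\partial_pP=\langle n_w\rangle,\qquad q\,\partial_qP=\langle n_b\rangle. \tag{2}$$

Fix a black site $b$, and let $S$ be its set of neighbours. Let $K_s,K_t$ be the open clusters of the terminals after $b$ is deleted. Let $K_s^0,K_t^0$ be their clusters after $b$ and $S$ are both deleted. Define

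- $U$, the sites of $S$ adjacent to $K_s^0$ but neither in nor adjacent to $K_t$;
- $V$, the sites of $S$ adjacent to $K_t^0$ but neither in nor adjacent to $K_s$.

Since $K_t^0\subset K_t$, these sets are disjoint. Hence $|U|+|V|\le2k$.

For $b$ to be cutting it must be open, and $K_t$ must meet $S$ without containing $s$. Condition on $b$ being open, on such a value of $K_t$, and on $K_s^0$. This determines $U$ but reveals none of its sites. They are therefore still independent and open with probability $p$.

An open path from $s$ to $b$ must first meet $S$ at a site of $U$. Conversely, an open site of $U$ connects $s$ to $b$. So $b$ is cutting exactly when some site of $U$ is open. If only one site of $U$ is open, that site is cutting as well. Given that $b$ is cutting, this happens with probability $r(|U|)$, where

$$r(u)=\frac{up(1-p)^{u-1}}{1-(1-p)^u}.$$

The same argument applies to $V$.

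As a function of real $u>0$, $r(u)$ is a positive multiple of $y/(e^y-1)$ with $y=-u\ln(1-p)$. It is therefore decreasing and convex, and

$$r(|U|)+r(|V|)\ge2r(k).$$

The mean number of adjacent pairs of cutting sites is thus at least $2r(k)\langle n_b\rangle$.

On the other hand, a shortest open path from $s$ to $t$ contains all the cutting sites and has no chords. So a white cutting site belongs to at most two such pairs. It follows that $\langle n_w\rangle\ge r(k)\langle n_b\rangle$.

Since $r(k)=p\phi'(p)/\phi(p)$, equation (2) gives

$$\phi(p)\,\partial_pP\ \ge\ q\,\phi'(p)\,\partial_qP .$$

Hence $P$ is non-decreasing in $p$ along each curve $q\phi(p)=\text{constant}$. It is also non-decreasing in $q$, and continuous on the closed square. So (1) implies $P(p',q')\ge P(p,q)$. Letting $\ell\to\infty$ completes the proof. ∎

We now apply this to the diamond structure. Let $x_d$ and $x_f$ be the ordinary site percolation thresholds of the diamond and FCC lattices, and put $x_1=1-1/\sqrt3\approx0.4226$.

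**Theorem 3.** *For the random AB alloy on the diamond structure, $N$ is $0$ or $2$ at every concentration.*

*(a) If $N=2$ at some $x\le x_1$, then $N=2$ throughout $[x,x_1]$. If moreover $x\le(5-\sqrt{13})/4\approx0.3486$, then $N=2$ throughout $[x,1-x]$.*

*(b) If $x_d<0.477$, there is an $x_c<1/2$ such that $N=2$ for $x_c<x<1-x_c$, while $N=0$ for $x<x_c$ and for $x>1-x_c$. Furthermore,*

$$x_f\ \le\ x_c(1-x_c^2)\ \le\ x_d^2(2-x_d). \tag{3}$$

*Proof.* Inversion through a bond centre exchanges the sub-lattices. By Theorem 1, $N=2$ if $(x,1-x)$ percolates and $N=0$ otherwise. Exchanging the names of the species shows that $x$ and $1-x$ are equivalent. We use Theorem 2 with $k=2$, so that $\phi(p)=p(2-p)$.

Percolation passes from $x$ to $x'\ge x$ whenever $g(x')\ge g(x)$, where

$$g(x)=x(1-x)(2-x).$$

This function is concave on $[0,1]$, with its maximum at $x_1$. It takes the value $3/8$ both at $(5-\sqrt{13})/4$ and at $1/2$. This proves (a).

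For (b), take $x_d<\rho\le0.477$, so that $(\rho,\rho)$ percolates. By Theorem 2 with the colours exchanged, $(x,1-x)$ percolates for every $x\le1/2$ such that

$$x(1-x^2)\ge\rho^2(2-\rho). \tag{4}$$

The left side increases on $[0,1/2]$. At $x_1$ it equals $7/(3\sqrt3)-1>0.3471$, whereas the right side is at most $0.477^2\times1.523<0.3466$. So all of $[x_1,1/2]$ percolates. Together with (a), this shows that the percolating concentrations form an interval.

Letting $\rho\downarrow x_d$ in (4) gives the upper bound in (3). For the lower bound, if $(x,1-x)$ percolates then so does $(x(1-x^2),1)$, again by Theorem 2. The latter model is site percolation on the white FCC sub-lattice. ∎

The published Monte Carlo values are $x_d=0.4299870(4)$ and $x_f=0.19923517(20)$ [13]. The hypothesis of (b) thus holds with a wide margin, and (3) becomes

$$0.208<x_c<0.325 .$$

This range contains both the simulated value 0.25637 [1] and the value 0.245 given by Ioselevich's approximation $x_c(1-x_c)=x_d^2$ [14]. Part (a) supplies an independent route to the interval. Percolation at the single concentration $x=0.26$, for instance, already implies two infinite clusters for all $0.26\le x\le0.74$.

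It is natural to ask when the numerical input can be dispensed with. This is possible whenever the coordination number is large, whatever the pattern of the bonds.

**Theorem 4.** *For each $n$ there are constants $z_0$ and $C$ with the following property. Let $G$ be a bipartite crystal with $n$ sites per cell, in which every site has $z\ge z_0$ neighbours and some symmetry exchanges the sub-lattices. Then there is an $x_c\le C/z$ such that the random AB alloy has $N=2$ for $x_c<x<1-x_c$, and $N=0$ for $x<x_c$ and for $x>1-x_c$.*

This applies, for example, to the diamond structure with bonds between the two sub-lattices out to any sufficiently large distance.

*Proof.* We show below that, for large $z$, the point $(p,q)$ percolates whenever $pq\ge C'/z$, with $C'$ depending only on $n$.

Granting this, take $k=z/2$ in Theorem 2. The function $(1-x)\phi(x)$ increases up to

$$\bar x=1-(k+1)^{-1/k}\ \ge\ \ln(k+1)/z .$$

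So percolation at $x\le\bar x$ persists on $[x,\bar x]$. All of $[2C'/z,1/2]$ percolates, and $2C'/z<\bar x$ for large $z$. The theorem then follows from Theorem 1, with $C=2C'$.

*Coordinates.* Choose the unit cell to be a connected set of $n$ sites, by lifting a spanning tree of the quotient graph. Assign to each site the first two coordinates of the translation vector of its cell. The displacements of the bonds span the plane, because $G$ is connected.

Take as a basis two bond displacements $e_1,e_2$ spanning a parallelogram of maximal area, and measure distances by the maximum norm in this basis. By Cramer's rule every bond has length at most 1. From any site, a path of at most $2n$ bonds leads to a translate of that site displaced by any chosen one of $\pm e_1,\pm e_2$. This path has just one bond of non-zero displacement.

Put $\epsilon=1/(60n)$ and $c=1/(n(120n)^2)$. By the pigeonhole principle, each site has a *bundle* of at least $cz$ bonds whose far ends are translates of one another, and whose displacements differ by at most $\epsilon$. Choose these bundles periodically.

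*Crossing a bond.* Suppose we stand at an open site $v$ and wish to cross a prescribed bond at $v$. We cross a nearby translate of it instead, in two stages.

1. Look along the bundle of $v$ for an open neighbour $u$.
2. Each bond of the bundle has a translate ending at $u$. Its other end $v'$ is a translate of $v$ within $\epsilon$ of $v$. The translate of the prescribed bond leads from $v'$ to a site $v''$. Look for a choice with both $v'$ and $v''$ open.

Each stage offers at least $cz$ pairwise disjoint candidates. We try up to $M=\lfloor cz/(3100n)\rfloor$ of them, using only sites never examined before. If $M$ such candidates are available, the stage fails with conditional probability at most $e^{-pqM}$.

*Growth.* Starting from an open site at the origin, we grow a cluster on the square grid generated by $e_1,e_2$. Each grid point is tested at most once. Each point that has been reached is represented by a site within 0.6 of it, joined to the starting site by an open path.

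To test a neighbour $y$ of a reached point, round the displacement from the representative to $y$ to the nearest grid vector. This is a sum of at most three vectors $\pm e_i$, so it requires at most $6n$ crossings. If they all succeed, we end within $0.5+6n\epsilon=0.6$ of $y$, and declare $y$ reached.

A test examines at most $18nM$ sites, all within distance 3 of $y$. Only the 169 grid points within distance 6 of $y$ can examine sites in that region. So, counting the starting site, at most $3042nM+1$ candidates in any stage have been spoiled. At least $M$ remain, as required.

Whatever the past, a test therefore fails with probability at most $12n\,e^{-pqM}$. This is below 0.1 when $pq\ge C'/z$, for a suitable $C'$. The site threshold of the square lattice is below 0.68 [15]. A growth process whose conditional success probabilities are uniformly above this threshold continues for ever with positive probability [16, Lemma 1]. Hence $(p,q)$ percolates. ∎

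A related problem is AB percolation on a close-packed lattice, such as the FCC cation sub-lattice of a III-V alloy. Here the threshold can be identified exactly with an ordinary site threshold. Wierman obtained such an identity for planar lattices [7]. We replace planarity by a cycle-space argument of the kind used by Timár [17] for boundaries of connected sets.

Let $G^2$ be the graph joining sites at distance 1 or 2 in $G$, and let $x_*$ be its site percolation threshold.

**Theorem 5.** *Suppose that every cycle of the crystal $G$ is a sum, modulo 2, of triangles. A configuration has an infinite AB cluster if and only if the A sites and the B sites both have infinite clusters in $G^2$. The random alloy therefore has $N=1$ for $x_*<x<1-x_*$, and $N=0$ for $x<x_*$ and for $x>1-x_*$.*

*Proof.* Alternate sites of an AB ray give the two infinite clusters in $G^2$.

Conversely, suppose that both of these exist but all AB clusters are finite. Take a finite connected set meeting both, and let $K$ be the union of the AB clusters of its sites, isolated sites included. Let $I$ be the infinite component of the complement of $K$. Both $I$ and its complement are connected. Every bond in the set $\Pi$ of bonds between them leaves $K$, so it is either A–A or B–B.

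A triangle contains either zero or two bonds of $\Pi$. If it contains two, they share a site and are of the same kind. Thus every triangle, and hence every cycle, contains an even number of A–A bonds of $\Pi$.

If $\Pi$ had bonds of both kinds, we could join one of each through $I$ and through its complement. The resulting cycle would contain exactly one A–A bond of $\Pi$, which is impossible.

So all bonds of $\Pi$ are of one kind, say B–B. But the infinite A cluster in $G^2$ gives a path in $G$ from $K$ into $I$ on which every bond has an A end. This path cannot cross $\Pi$, a contradiction. The value $N=1$ follows from Theorem 1(a). ∎

The FCC and hexagonal close-packed lattices satisfy the hypothesis, because their bonds are the edges of a tiling of space by tetrahedra and octahedra. They contain triangular layers, so the interval is not empty [3]. For FCC, $x_*$ is the site threshold with bonds to the 54 sites of the first four neighbour shells.

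Finally, we note two consequences for semiconductor alloys. In random Si-Ge at $x=1/2$, the Si sites, the Ge sites, the sites of type $+$ and the sites of type $-$ are each distributed as ordinary site percolation of density $1/2$. Each infinite Si-Ge cluster therefore has exactly the same density as the infinite Si-Si cluster, rather than about half of it as suggested in [1].

In $\mathrm{Ga}_{1-x}\mathrm{Al}_x\mathrm{As}_{1-y}\mathrm{P}_y$, the AlP clusters are the open clusters at $(p,q)=(x,y)$. By Theorem 2 they percolate when $y>x_d$ and $xy(2-y)>x_d^2(2-x_d)$. They do not percolate when $xy(2-y)<x_f$.

To conclude, we have proved that two is the largest possible number of infinite clusters for any crystal, alloy and connected bonding rule, and that it requires a bipartite crystal. We have also proved that the percolation range is a single interval for close-packed crystals and for highly coordinated symmetric bipartite crystals. For nearest-neighbour diamond the same conclusion rests on the inequality $x_d<0.477$, which is firmly established numerically but which we have not proved. We make no claim about the end points of these intervals.
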